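\documentclass{article}

\usepackage{amsmath, amssymb}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{{\bf Dimension/Zeta Correspondence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komatsu, Konno, and Sato expressed the limit of the walk-type zeta function on the $d$-dimensional torus by a $d$-fold integral, assuming that the limit exists. We extend the formula to all coined walks on maximal abelian coverings of finite graphs, and prove convergence in modulus outside a set of Hausdorff dimension zero. We then study the limit itself for $d \ge 2$. The monodromy of its logarithmic derivative around the origin has a Jordan block of size $d$ exactly when the general Fermi variety has rational singularities. We verify this condition for every bridgeless graph and every complex coin whose amplitudes between distinct adjacent edges are nonzero. For all these walks, the zeta function determines $d$ and is neither Liouvillian nor holonomic.
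\end{abstract}

\section{Introduction \label{sec01}}
Komatsu, Konno, and Sato \cite{KKS} attached a zeta function to a walk with a $2d \times 2d$ coin matrix on the torus $T^d_N$. Their class includes random walks (RWs), correlated random walks (CRWs), and quantum walks (QWs). Their ``Walk/Zeta Correspondence'' writes the limit as $N \to \infty$ in terms of a $d$-fold integral, and identifies the coefficients $C_r$ of its logarithmic derivative with traces of return weights. The existence of the limit is assumed there, and the passage to other graphs is posed as a problem. Later papers treated further special coins \cite{KonnoTamura}, evaluated some of the integrals as Mahler measures \cite{KKST}, and considered path graphs \cite{AKKS}.

The present paper strengthens this correspondence in three steps. First, we replace $\ZM^d$ by the maximal abelian covering of any finite connected graph with Betti number $d$, and we prove that the limit exists. In modulus it exists for all complex $u$ outside a set of Hausdorff dimension zero, including points on the spectrum (Theorem \ref{th1}). Second, we continue $\sum_r C_r u^r$ analytically and ask which powers of $\log u$ occur in its branches at $u=0$. For $d \ge 2$ and an arbitrary complex coin, the highest power is at most $d-1$, and we give a necessary and sufficient condition for equality (Theorem \ref{th2}). Third, we prove equality whenever the graph has no bridge and the amplitudes between distinct adjacent edges are nonzero (Theorem \ref{th3}). No positivity, symmetry, unitarity, or genericity is needed.

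For these walks the dimension can therefore be read off from the zeta function, a relation we name ``Dimension/Zeta Correspondence''. It also follows that the integral of \cite{KKS} cannot be evaluated by algebraic functions, exponentials, and indefinite integrals. This covers the Grover walk, the Fourier walk, and the positive-support version of the Grover walk, with both the moving (M-type) and the flip-flop (F-type) shift, in every dimension $d \ge 2$. The closest earlier result known to us is due to Clair \cite{Clair14}, who showed that the Ihara zeta function of $\ZM^2$ is not elementary. It concerns one coin in dimension two and rests on an explicit evaluation.

Section \ref{sec02} defines the walk and its Fermi variety. Section \ref{sec03} defines the zeta function and proves Theorems \ref{th1} and \ref{th2}. Sections \ref{sec04} and \ref{sec05} decide exactly when the zeta function is algebraic in dimensions one and two. Section \ref{sec06} proves Theorem \ref{th3}, and Section \ref{sec07} gives examples. The known results that we use are stated as (A1)--(A9) in Appendix A. We leave open the classification of the algebraic cases for $d \ge 3$ among coins that violate our condition.

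\section{Walk on Crystal Lattice \label{sec02}}
We write $\CM^{\times} = \CM \setminus \{0\}$, $\TM$ for the unit circle, $\mu_N$ for the group of $N$-th roots of unity, and $dz/z = dz_1/z_1 \wedge \cdots \wedge dz_d/z_d$. ``General $u$'' means all but finitely many $u \in \CM$.

Let $\Gamma=(V,E)$ be a finite connected graph, with loops and multiple edges allowed, and let $d=|E|-|V|+1 \ge 1$. Let $D$ be the set of its $2|E|$ arcs. An arc $a$ has an origin $o(a)$, a terminus $t(a)$, and an inverse $a^{-1}$. A {\em coin matrix} is any complex matrix $A=[A_{ab}]_{a,b \in D}$ with $A_{ab}=0$ unless $t(b)=o(a)$. For $J \subset D$, the principal submatrix on $J$ is denoted by $A_J$.

Fix a direction on each edge and a spanning tree, and let $e_1, \ldots, e_d$ be the edges outside the tree. Define $h : D \to \ZM^d$ as follows: $h(e_j)=-h(e_j^{-1})$ is the $j$-th unit vector, and $h=0$ on the tree. The covering graph $\Gamma_N$ has the vertex set $V \times (\ZM/N\ZM)^d$, and its arc $(a,x)$ leads from $(o(a),x+h(a))$ to $(t(a),x)$. With $\ZM^d$ in place of $(\ZM/N\ZM)^d$ we get the maximal abelian covering of $\Gamma$, a $d$-dimensional crystal lattice. One step of the walk on $\Gamma_N$ is
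\begin{align*}
(M_A \Psi)(a,x) = \sum_{b \in D} A_{ab} \, \Psi(b, x+h(a)).
\end{align*}
If $\Gamma$ has one vertex and $d$ loops, then $\Gamma_N=T^d_N$, the coin is an arbitrary $2d \times 2d$ matrix, and $M_A$ is the operator of \cite{KKS}.

For $z \in \mu_N^d$, the operator $M_A$ acts on the functions $\Psi(a,x)=z^x \psi_a$ by the matrix $\widehat{M}_A(z) = {\rm diag}(z^{h(a)}) A$. Put
\begin{align*}
P(z,u) = \det \Big( I - u \widehat{M}_A(z) \Big) = \sum_{J \subset D} (-u)^{|J|} \det (A_J) \prod_{a \in J} z^{h(a)}.
\end{align*}
These functions $\Psi$ span the whole space, so we have the following lemma.
\begin{lemma}
We have $\det (I - uM_A) = \prod_{z \in \mu_N^d} P(z,u)$. Moreover $P(z,0)=1$, and each $z_j$ occurs in $P$ only with the exponents $-1,0,1$.
\label{lem1}
\end{lemma}

For the rest of this section, let $d \ge 2$ and
\begin{align*}
n=d-1, \qquad W=(\PM^1)^d, \qquad \theta_u = \frac{1}{P(z,u)} \, \frac{dz}{z}.
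\end{align*}
By Lemma \ref{lem1}, the form $\theta_u$ has no zeros on $W$. Its polar divisor $X_u$ is given by $z_1 \cdots z_d P=0$ and has multidegree $(2, \ldots, 2)$. We call $X_u$ the {\em Fermi variety}. The divisor $X_0 = \bigcup_j \{ z_j=0,\infty \}$ has simple normal crossings, so $X_u$ is reduced for general $u$. Let $\mathcal{X} \subset W \times \CM$ be the total space of the family, and let $W_0=W \times \{0\}$. By (A2),
\begin{align}
(W \times \CM, \ \mathcal{X} + W_0) \ \text{ is log canonical near } W_0.
\label{eq:lc}
\end{align}
We shall use the following condition.
\begin{center}
(R) \quad $X_u$ has rational singularities for general $u$.
\end{center}
By (A1), it is enough to check this for one value of $u$. It includes normality, and for $d=2$ it means smoothness.

The dualizing sheaf of $X_u$ is trivial and is generated by the residue of $\theta_u$,
\begin{align*}
\omega_0 = \frac{1}{z_1 \partial_{z_1} P} \, \frac{dz'}{z'}, \qquad z'=(z_2, \ldots, z_d).
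\end{align*}
The ample divisor $X_u$ is connected. Hence, for general $u$, all global sections of this sheaf are constant multiples of $\omega_0$. Let $p_g$ be the dimension of the space of holomorphic $n$-forms on a resolution of a general $X_u$. The direct image of the sheaf of such forms is a subsheaf of the dualizing sheaf. Thus $p_g \le 1$, with equality exactly when the two sheaves coincide. By (A1) this is condition (R).

Next consider the polyhedron
\begin{align*}
\Pi = \{ w \in \RM^d : r + \langle m,w \rangle \ge 0 \text{ for every monomial } u^r z^m \text{ of } P \}.
\end{align*}
It is a neighbourhood of the origin, because $P(z,0)=1$. Suppose that it is unbounded. Then some primitive $w \in \ZM^d$ satisfies $\langle m,w \rangle \ge 0$ for all these $m$. For general $u$, the function $P$ has order zero along the toric divisor attached to $w$, so $\theta_u$ has a pole there. Under (R) this is impossible. Indeed, $X_u$ is then irreducible and not toric, and by (A1) it is the only polar divisor of $\theta_u$ over $W$. We have shown:
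\begin{lemma}
If {\rm (R)} holds, then a general $X_u$ is irreducible, $p_g=1$, the form $\omega_0$ is holomorphic on a resolution, and $\Pi$ is bounded with $\vol(\Pi)>0$. Otherwise $p_g=0$.
\label{lem2}
\end{lemma}

\section{Walk-Type Zeta Function \label{sec03}}
Following \cite{KKS}, we put
\begin{align*}
\overline{\zeta}(A,\Gamma_N,u) = \det (I-uM_A)^{-1/N^d}.
\end{align*}
Let $C_r$ be the constant term of ${\rm Tr} (\widehat{M}_A(z)^r)$. It is the trace of the return weight at time $r$ on the crystal lattice. We define
\begin{align*}
\overline{\zeta}(A,u) = \exp \left( \sum_{r=1}^{\infty} \frac{C_r}{r} u^r \right), \qquad
G(u) = u \frac{d}{du} \log \overline{\zeta}(A,u) = \sum_{r=1}^{\infty} C_r u^r .
\end{align*}

Let us recall the related work. Zeta functions of periodic graphs near $u=0$ are studied in \cite{GIL, KKSper}. For a polynomial with integer coefficients, Dimitrov \cite{Dimitrov} proved that the averages of its logarithmic modulus over $\mu_N^d$, with the zeros omitted, tend to the Mahler measure. Theorem \ref{th1} is an elementary complement for complex coefficients, and it does not contain his theorem. Gieseker, Kn\"orrer, and Trubowitz \cite{GKT} treated the density of states of a two-dimensional discrete Schr\"odinger operator as a period of Fermi curves, and we adopt their point of view. Differential equations of Calabi--Yau type for particular lattice Green functions are surveyed by Guttmann \cite{Guttmann}. Belmans, Galkin, and Mukhopadhyay \cite{BGM} showed that return probabilities do not determine the step set of a lattice RW. For an RW the dimension is visible in the factor $r^{-d/2}$ of the local limit theorem. That argument needs positivity, and for odd $d$ it does not exclude algebraicity.

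We begin with the existence of the limit. The Laurent polynomial ${\rm Tr} (\widehat{M}_A(z)^r)$ has exponents in $[-r,r]^d$. Hence $N^{-d} {\rm Tr}(M_A^r)=C_r$ for $r<N$. For all $r$, both sides have modulus at most $2|E| \, \|A\|^r$. This gives exponential convergence for $|u| \, \|A\|<1$.

Let $\mathcal{E}$ be the set of $u \ne 0$ such that, for infinitely many $N$, the number $1/u$ lies within $e^{-(\log N)^2}$ of an eigenvalue of $M_A$ on $\Gamma_N$. Since $\sum_N N^d e^{-s (\log N)^2} < \infty$ for all $s>0$, this set has Hausdorff dimension zero. Fix $u \notin \mathcal{E}$ and put $f=\log |P(\cdot,u)|$. For large $N$ we have $f \ge -\Lambda$ on $\mu_N^d$, where $\Lambda = 3|E|(\log N)^2$.

In each angle, $|P|^2$ is a trigonometric polynomial of degree at most two. So a set $\{ f > \tau \} \subset \TM^d$ meets each coordinate circle in at most two arcs. Replacing $\mu_N$ by $\TM$ one coordinate at a time, we see that its proportions in $\mu_N^d$ and in $\TM^d$ differ by at most $2d/N$. Integration over $\tau \in [-\Lambda, \max f]$ yields
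\begin{align*}
\frac{1}{N^d} \sum_{z \in \mu_N^d} f(z) = \int_{\TM^d} \max (f,-\Lambda) \, d\Theta + O \left( \frac{\Lambda}{N} \right),
\end{align*}
where $d\Theta$ is the uniform probability measure. As $P(\cdot,u)$ is a nonzero Laurent polynomial, $|P|^{-\varepsilon}$ is integrable for some $\varepsilon>0$. Removing the truncation therefore costs $O(e^{-\varepsilon \Lambda})=O(1/N)$.

Exceptional points do occur. Let $\Sigma$ be the set of $u$ for which $P(\cdot,u)$ vanishes somewhere but not everywhere on $\TM^d$. It is a closed set minus a finite set, hence a Baire space. For each $k$, consider the $u \in \Sigma$ for which the above average is less than $-k$ for some $N \ge k$. They form an open subset. It contains every point of $\Sigma$ that is a root of $P(z,\cdot)$ for a torsion point $z$, so it is dense by Hurwitz's theorem. Baire's theorem now completes the proof of the first main result.

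\begin{theorem}
Let $\Gamma$ and $A$ be arbitrary.

{\rm (i)} For $|u| \, \|A\|<1$, we have $\log \overline{\zeta}(A,\Gamma_N,u) = \log \overline{\zeta}(A,u) + O( (|u| \, \|A\|)^N )$ and
\begin{align*}
\overline{\zeta}(A,u)^{-1} = \exp \left[ \int_{\TM^d} \log P(z,u) \, d\Theta \right].
\end{align*}

{\rm (ii)} For every $u \in \CM$ outside a set of Hausdorff dimension zero,
\begin{align*}
\left| \overline{\zeta}(A,\Gamma_N,u) \right|^{-1} = \exp \left[ \int_{\TM^d} \log |P(z,u)| \, d\Theta + O_{A,u} \left( \frac{(\log N)^2}{N} \right) \right] \qquad (N \to \infty).
\end{align*}

{\rm (iii)} On a dense $G_{\delta}$ subset of $\Sigma$, the left-hand side in {\rm (ii)} has lower limit zero, although the integral is finite.
\label{th1}
\end{theorem}

We turn to the nature of the limit. For a germ $f$, let $\Mod(f)$ be the vector space spanned by its analytic continuations along loops. All germs below are sums of periods. By (A7), $\Mod(f)$ is then a finite-dimensional representation of the fundamental group of $\CM$ minus a finite set, and a power of the loop around $u=0$ acts unipotently. On any such representation, $\Nil$ denotes the logarithm of the unipotent part of this loop. We define the {\em depth} of the walk by
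\begin{align*}
\delta(A) = \min \{ k \ge 0 : \Nil^k \Mod(G) = 0 \}.
\end{align*}
It depends only on the function $\overline{\zeta}(A,u)$. If $G \ne 0$, then $\delta(A)-1$ is the highest power of $\log u$ in the expansions of the branches of $G$ at $u=0$. From now on $d \ge 2$. We compare $\delta(A)$ with $d$ in four steps.

\medskip
(a) Decomposition into periods.
\medskip

Write $P = P_- z_1^{-1} + P_0 + P_+ z_1$, where $P_{\pm}=O(u)$ and $P_0=1+O(u)$ depend on $(z',u)$. Suppose first that $P_- \ne 0$. Choose a torus $T'=\{ |z_j|=\rho_j, \ j \ge 2 \}$ on which the lowest coefficient of $P_-$ in $u$ has no zero; it suffices that one monomial dominates. For small $u \ne 0$, the value $-G(u)$ is the mean of $u \partial_u P/P$ over $\TM \times T'$. For $z' \in T'$, the quadratic $z_1P$ has exactly one root $\varphi(z',u)$ in the unit disc, and this root is simple and nonzero. Its graph is an $n$-cycle $\gamma$ in the smooth locus $X_u^{\circ}$ of $X_u \cap (\CM^{\times})^d$. Put
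\begin{align*}
\omega = (u \partial_u P) \, \omega_0 .
\end{align*}
The residues at $z_1=\varphi$ and $z_1=0$ give
\begin{align}
-G = g + b, \qquad g = \frac{1}{(2\pi i)^n} \int_{\gamma} \omega, \qquad b = \frac{1}{(2 \pi i)^n} \int_{T'} \frac{u \partial_u P_-}{P_-} \, \frac{dz'}{z'}.
\label{eq:dec}
\end{align}
On $\gamma$ we have $z_1 \partial_{z_1} P = P_0 + 2P_+ \varphi = 1+O(u)$, so
\begin{align}
\int_{\gamma} \omega_0 = (2 \pi i)^n + O(u).
\label{eq:one}
\end{align}
If $P_-=0$, then Eq. \eqref{eq:dec} holds with $g=0$ and with $P_0$ in place of $P_-$. In that case $X_u$ contains the divisor $z_1=0$, and (R) fails.

The function $b$ is a period of a family of open subsets of $(\CM^{\times})^n$, which have geometric genus zero. So (A7) and Lemma \ref{lem2} imply the next lemma.
\begin{lemma}
We have $\Nil^n \Mod(b)=0$ and $\delta(A) \le d$. If {\rm (R)} fails, then $\delta(A) \le d-1$.
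\label{lem3}
\end{lemma}

\medskip
(b) A volume formula.
\medskip

Let $Y^{\circ}$ be the smooth locus of $\{P=0\} \subset (\CM^{\times})^d \times \CM^{\times}$, with the components $u={\rm const}$ removed. Choose a smooth projective compactification $Y$ on which $u$ and all $z_j$ extend to morphisms to $\PM^1$, and for which $B=Y \setminus Y^{\circ}$ is a simple normal crossing divisor. A general fibre $Y_u$ is a smooth compactification of $X_u^{\circ}$. A component of $B$ is {\em horizontal} if $u$ is not constant on it. Since $dP=0$ on $Y^{\circ}$, we have
\begin{align}
\Omega := \frac{du}{u} \wedge \omega = - \frac{dz}{z}.
\label{eq:Omega}
\end{align}
So $\Omega$ has at most simple poles along $B$.

Assume (R) for the rest of the derivation. The form $\Omega_0 = (du/u) \wedge \omega_0$ is, up to sign, the residue of $(du/u) \wedge \theta_u$. By Eq. \eqref{eq:lc} it has at most simple poles along the components of $B$ over $u=0$. By Lemma \ref{lem2} it has no horizontal pole. For $\alpha \in \{ \omega, \omega_0 \}$ we study
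\begin{align*}
I_{\alpha}(u) = c_n \int_{Y_u} \alpha \wedge \overline{\omega_0} \qquad \text{as} \quad L := \log (1/|u|) \to \infty .
\end{align*}
The constant $c_n$ is fixed so that, in $n$ variables, $c_n \, dy/y \wedge \overline{dy/y}$ is the measure $\prod_i (d \log |y_i| \, d \arg y_i / 2\pi)$. The local computation that follows is standard for degenerating volume forms; see \cite{BJ}.

Near a point over $u=0$, take coordinates with $u = y_1^{m_1} \cdots y_k^{m_k}$, $m_i \ge 1$, and $B \subset \{ y_1 \cdots y_d=0 \}$. Then $\Omega = f \, dy/y$ and $\Omega_0 = f_0 \, dy/y$, where $f$ and $f_0$ are holomorphic and $y_{k+1} \cdots y_d$ divides $f_0$. The fibre has $m_1$ sheets over $(y_2, \ldots, y_d)$, and on each sheet
\begin{align*}
\omega = \frac{f}{m_1} \, \frac{dy_2}{y_2} \wedge \cdots \wedge \frac{dy_d}{y_d},
\end{align*}
and likewise for $\omega_0$. If $k<d$, then the integrals over $y_{k+1}, \ldots, y_d$ are bounded, and the chart contributes $O(L^{k-1})=O(L^{n-1})$. If $k=d$, then the numbers $-\log |y_i|$ range over a simplex. For $f=f_0=1$ the integral is $L^n/(n! \, m_1 \cdots m_d)+O(L^{n-1})$, and an extra factor $O(|y_i|)$ lowers it to $O(L^{n-1})$.

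Let $\mathcal{Q}$ be the finite set of points with $k=d$. For $q \in \mathcal{Q}$, let $v_i \in \ZM^d$ be the vector of orders of $z_1, \ldots, z_d$ along $y_i=0$. Put
\begin{align*}
\Delta_q = \det (v_1, \ldots, v_d), \qquad r_q = f_0(q), \qquad m_q = m_1 \cdots m_d .
\end{align*}
Eq. \eqref{eq:Omega} gives $f(q)=-\Delta_q$. By a smooth partition of unity,
\begin{align}
I_{\omega_0} = \frac{L^n}{n!} \sum_{q \in \mathcal{Q}} \frac{|r_q|^2}{m_q} + O(L^{n-1}), \qquad
I_{\omega} = - \frac{L^n}{n!} \sum_{q \in \mathcal{Q}} \frac{\Delta_q \overline{r_q}}{m_q} + O(L^{n-1}).
\label{eq:asym}
\end{align}
The terms of the second sum might cancel. We rule this out by evaluating the sum.

Let $\sigma_q$ be the simplex with vertices $0, v_1/m_1, \ldots, v_d/m_d$. Its volume is $|\Delta_q|/(d! \, m_q)$. Fix $w \in \RM^d$ with $1,w_1, \ldots, w_d$ linearly independent over $\QM$, and put $z(t) = (e^{-tw_1}, \ldots, e^{-tw_d})$. Choose a rational $\lambda \in (0,1)$ so small that $w$ lies neither in $\lambda \Pi$ nor in any $\lambda \sigma_q$. On each of the circles $|u|=e^{-\lambda t}$ and $|u|=e^{-t}$, a single monomial of $P(z(t),u)$ dominates as $t \to \infty$. Hence $1/P$ tends uniformly to $0$ on the first circle and to the indicator ${\bf 1}_{\Pi}(w)$ on the second. Apart from a factor depending on $u$ alone, $P$ is irreducible, and no nonzero Laurent polynomial vanishes at $z(t)$ for large $t$. So the roots between the two circles are simple. The residue theorem for $du/(uP)$ gives
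\begin{align}
\lim_{t \to \infty} \sum_{\substack{P(z(t),u)=0 \\ e^{-t} < |u| < e^{-\lambda t}}} \frac{1}{u \partial_u P} = - {\bf 1}_{\Pi}(w).
\label{eq:roots}
\end{align}

We compute the same limit on $Y$, where $1/(u \partial_u P) = f_0/f$. Let $q$ be an accumulation point of the roots in Eq. \eqref{eq:roots}. Near $q$, each $z_j$ is a unit times a monomial in the equations of the components of $B$. So $w$ lies in the cone spanned by the order vectors $v_i$ of these components. Since $w$ is in no rational hyperplane, there are $d$ components, the $v_i$ are independent, and $w=\sum_i \beta_i v_i$ with all $\beta_i>0$. In particular $f(q) \ne 0$. If one of the components is horizontal, then $f_0(q)=0$, and the roots tending to $q$ contribute nothing. Otherwise $q \in \mathcal{Q}$.

Conversely, let $q \in \mathcal{Q}$ satisfy $\Delta_q \ne 0$ and $w=\sum_i \beta_i v_i$ with $\beta_i>0$. After multiplying the $y_i$ by units, each $z_j$ is a constant times a monomial in $y$. So $z=z(t)$ has exactly $|\Delta_q|$ solutions near $q$, and they tend to $q$. They satisfy $-\log |u| = t \sum_i \beta_i m_i + O(1)$, where $\sum_i \beta_i m_i$ is irrational. Thus, for large $t$, they occur in Eq. \eqref{eq:roots} exactly when $w \in \sigma_q$. Each contributes $-r_q/\Delta_q$ in the limit. It follows that
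\begin{align*}
\sum_{q \in \mathcal{Q}} {\rm sgn}(\Delta_q) \, r_q \, {\bf 1}_{\sigma_q}(w) = {\bf 1}_{\Pi}(w) \qquad \text{for almost every } w.
\end{align*}
Integration gives $\sum_q \Delta_q r_q/m_q = d! \vol(\Pi) > 0$. In particular some $r_q$ is nonzero. Substituting into Eq. \eqref{eq:asym}, we arrive at the key formula.
\begin{lemma}
Under {\rm (R)}, there is $\kappa>0$ such that
\begin{align*}
I_{\omega_0}(u) = \kappa L^n + O(L^{n-1}), \qquad I_{\omega}(u) = - d \, \vol(\Pi) \, L^n + O(L^{n-1}).
\end{align*}
\label{lem4}
\end{lemma}
Volumes of polytopes are familiar as leading terms of periods in tropical mirror symmetry; see \cite{AGIS}. Here the coefficients are complex, the fibres may be singular, and $\omega$ may have poles.

\medskip
(c) From growth to monodromy.
\medskip

Let $H=H_n(X_u^{\circ},\CM)$. Let $K_{\alpha} \subset H$ be the subrepresentation of cycles on which the period of $\alpha$ vanishes identically in $u$. Then $H/K_{\alpha}$ is the space of periods of $\alpha$. Let $\boldsymbol{p}(u)$ be a column vector formed by a basis of this space.

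The holomorphic $n$-form $\omega_0$ restricts to zero on the components of $B_u = B \cap Y_u$. So it defines a class in $H^n(Y_u,B_u)=H^n_c(X_u^{\circ})$. Write $\overline{\omega_0}=\eta_1+d\eta_2$, where $\eta_1$ has compact support in $X_u^{\circ}$ and the smooth form $\eta_2$ restricts to zero on those components. Since $\alpha$ has only logarithmic poles, Stokes' theorem gives $\int \alpha \wedge d\eta_2=0$. Hence $I_{\alpha}$ is computed by the Poincar\'e pairing of $H^n$ with $H^n_c$. Therefore
\begin{align*}
I_{\alpha}(u) = \boldsymbol{p}(u)^{T} \, \overline{\boldsymbol{q}(u)},
\end{align*}
where the entries of $\boldsymbol{q}$ are periods of $\omega_0$ over relative cycles. By (A7), both vectors have moderate growth at $u=0$.

Suppose that $\Nil^n H \subset K_{\alpha}$. For a suitable substitution $u=x^k$, the loop around $x=0$ sends $\boldsymbol{p}$ to $e^{\Xi} \boldsymbol{p}$, where $\Xi^n=0$. The function $I_{\alpha}$ is single-valued, and the entries of $\boldsymbol{p}$ remain independent over the antiholomorphic functions. So the loop sends $\overline{\boldsymbol{q}}$ to $e^{-\Xi^T} \overline{\boldsymbol{q}}$. With $\ell=(\log x)/2\pi i$, we can thus write $\boldsymbol{p} = e^{\ell \Xi} \boldsymbol{p}_1$ and $\overline{\boldsymbol{q}} = e^{-\overline{\ell} \Xi^T} \overline{\boldsymbol{q}_1}$, where $\boldsymbol{p}_1$ and $\boldsymbol{q}_1$ are meromorphic at $x=0$. Then
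\begin{align*}
I_{\alpha} = \boldsymbol{p}_1(x)^T \exp \left( \frac{\log |x|}{\pi i} \, \Xi^T \right) \overline{\boldsymbol{q}_1(x)}.
\end{align*}
As $x \to +0$, this is either zero or asymptotic to a nonzero multiple of $x^j (\log x)^l$ with $j \in \ZM$ and $l \le n-1$. Both cases contradict Lemma \ref{lem4}. This proves:
\begin{lemma}
Under {\rm (R)}, the space $\Nil^n H$ is contained neither in $K_{\omega}$ nor in $K_{\omega_0}$.
\label{lem5}
\end{lemma}

\medskip
(d) The cycle $\gamma$.
\medskip

Lemma \ref{lem5} concerns all cycles, whereas $g$ involves only the subrepresentation $H_{\gamma} \subset H$ generated by $\gamma$. We close this gap by using $p_g=1$. By (A7), the operator $\Nil^n$ has rank at most one, both on $H$ and on $H_n(Y_u,\CM)$. By (A8), the latter is semisimple, and $\omega_0$ annihilates all of its isotypic components except one, say $\mathcal{V}$. Let $\pi : H \to \mathcal{V}$ be the natural map followed by the projection. The periods of $\omega_0$ factor through $\pi$, so Lemma \ref{lem5} gives $\Nil^n \mathcal{V} \ne 0$. The rank bound then forces $\mathcal{V}$ to be irreducible.

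By Eq. \eqref{eq:one} we have $\pi(\gamma) \ne 0$, so $\pi(H_{\gamma})=\mathcal{V}$. On the other hand, $\Nil^n H$ is a line not contained in $K_{\omega}$. Hence
\begin{align*}
\Nil^n K_{\omega} \subset \Nil^n H \cap K_{\omega} = 0.
\end{align*}
It follows that $\pi(K_{\omega}) \ne \mathcal{V}$, that is, $\pi(K_{\omega})=0$. So $\mathcal{V}$ is a quotient of $\Mod(g) \cong H_{\gamma}/(H_{\gamma} \cap K_{\omega})$. By Eq. \eqref{eq:dec}, $\Mod(g) \subset \Mod(G)+\Mod(b)$. By Lemma \ref{lem3}, $\mathcal{V}$ is not a composition factor of $\Mod(b)$. It is therefore a composition factor of $\Mod(G)$. Together with Lemma \ref{lem3}, this establishes the second main result.

\begin{theorem}
Let $d \ge 2$, and let $\Gamma$ and $A$ be arbitrary. Then $G$ satisfies a Fuchsian differential equation, $\delta(A) \le d$, and
\begin{align*}
\delta(A)=d \quad \Longleftrightarrow \quad X_u \text{ has rational singularities for general } u.
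\end{align*}
In this case $\Mod(G)$ has an irreducible composition factor $\mathcal{V}$ with $\Nil^{d-1} \mathcal{V} \ne 0$.
\label{th2}
\end{theorem}

A function is {\em Liouvillian} if it lies in a field obtained from $\CM(u)$ by successively adjoining algebraic elements, integrals, and exponentials of integrals. It is {\em holonomic} if it satisfies a nontrivial linear differential equation over $\CM(u)$.

Assume (R). If $\overline{\zeta}(A,u)$ is Liouvillian, then so is $G$. If $G$ is Liouvillian, then by (A9) the Zariski closure of the monodromy group on $\mathcal{V}$ has a solvable identity component. This component is reductive because $\mathcal{V}$ is irreducible, so it is a torus. But it contains the nontrivial unipotent element $\exp \Nil$, a contradiction. In particular $G$ is transcendental, and (A9) shows that $\overline{\zeta}(A,u)$ is not holonomic.

Finally, a recurrence $\sum_j p_j(r) C_{r+j}=0$ for large $r$, with polynomials $p_j$ of degree at most $k$, gives a differential operator of order at most $k$ that sends $G$ to a Laurent polynomial. The differences of the branches of $G$ lie in its kernel. They span a subrepresentation of $\Mod(G)$ with trivial action on the quotient. Hence $k \ge \dim \mathcal{V} \ge d$. In summary:

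\begin{cor}
Let $d \ge 2$ and assume {\rm (R)}. Then neither $\overline{\zeta}(A,u)$ nor $G(u)$ is Liouvillian, and $\overline{\zeta}(A,u)$ is not holonomic. The sequence $C_r$ satisfies a nontrivial linear recurrence with polynomial coefficients, and every such recurrence has a coefficient of degree at least $d$.
\label{cor1}
\end{cor}

\section{One-Dimensional Case \label{sec04}}
Let $d=1$ and $P=P_- z^{-1}+P_0+P_+ z$. For small $u$ we can factor $P = F (1-\alpha z)(1-\beta z^{-1})$, with $\alpha$ and $\beta$ small. Comparing coefficients gives $F^2-P_0F+P_+P_-=0$. The mean of $\log P$ over $\TM$ is $\log F$. We recover the algebraicity known from \cite{Clair09, KKST} in special cases.
\begin{prop}
For $d=1$ and every coin, $\delta(A) \le 1$ and
\begin{align*}
\overline{\zeta}(A,u)^{-1} = \frac{1}{2} \left( P_0 + \sqrt{P_0^2 - 4P_+P_-} \right).
\end{align*}
\label{prop1}
\end{prop}
More generally, let $R(z,u)$ be a Laurent polynomial in one variable $z$, with coefficients in $\CM[u]$, that has no zero on a circle $|z|=\rho$. Factoring $R$ shows that the mean of $u \partial_u R/R$ over the circle is $uF'/F$. Here the algebraic function $F$ is the leading coefficient times the product of the roots outside the circle.

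\section{Two-Dimensional Case \label{sec05}}
For $d=2$, the Fermi variety is a curve of bidegree $(2,2)$. It is smooth exactly when its branch divisor over the $z_2$-line consists of four distinct points. Suppose that it is singular for general $u$. By Lemma \ref{lem2}, all its components have genus zero. So $\gamma$ is homologous to an integral combination of small loops around the punctures of $X_u^{\circ}$.

A puncture moves along a horizontal component $\{y=0\}$ of $B$. Let $k_1$ and $k_2$ be the orders of $z_1$ and $z_2$ along it. The restriction of $z_2^{k_1}/z_1^{k_2}$ to this component is an algebraic function $F(u)$, and
\begin{align*}
\frac{dz_1}{z_1} \wedge \frac{dz_2}{z_2} = \frac{dy}{y} \wedge \frac{dF}{F} + (\text{a holomorphic form}).
\end{align*}
By Eq. \eqref{eq:Omega}, the residue of $\omega$ at the puncture is $uF'/F$. By the end of Section \ref{sec04}, the term $b$ has the same form. So Eq. \eqref{eq:dec} shows that $\overline{\zeta}(A,u)$ is a product of integral powers of algebraic functions. Combining this with Corollary \ref{cor1}, we get a complete dichotomy.

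\begin{cor}
Let $d=2$, and let $\Gamma$ and $A$ be arbitrary. Regard $z_2^2 (P_0^2-4P_+P_-)$ as a binary quartic in $z_2$. If its discriminant vanishes identically in $u$, then $\overline{\zeta}(A,u)$ is algebraic. Otherwise it is neither Liouvillian nor holonomic.
\label{cor2}
\end{cor}

\section{Higher-Dimensional Case \label{sec06}}
Let $d \ge 2$. An orientation of $\Gamma$ is a subset $O \subset D$ containing one arc of each edge. A square matrix is {\em irreducible} if the directed graph of its nonzero entries is strongly connected. We derive (R) from the following condition, which involves only the positions of the zeros of $A$.
\begin{quote}
(I) \quad $\Gamma$ has no bridge, and $A_O$ is irreducible for every strongly connected orientation $O$.
\end{quote}
The second half of (I) holds if $A_{ab} \ne 0$ whenever $t(b)=o(a)$ and $a,b$ belong to different edges.

\medskip
(a) The limiting polynomials.
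\medskip

For $J \subset D$ put $S_J={\rm diag}(s_a)_{a \in J}$ and $Q_J(s)=\det (S_J-A_J)$. This polynomial has degree one in each of its variables. By (A4), the pair $(\CM^J,\{Q_J=0\})$ is log canonical.

Let $O$ be strongly connected, and put $Q=Q_O$ and $R=(S_O-A_O)^{-1}$. For $a \ne b$, Jacobi's identity reads
\begin{align*}
\partial_{s_a} Q \, \partial_{s_b} Q - Q \, \partial_{s_a} \partial_{s_b} Q = Q^2 R_{ab} R_{ba}.
\end{align*}
Expand $R=\sum_{k \ge 0} S_O^{-1} (A_O S_O^{-1})^k$ as a sum over paths in the graph of $A_O$. A shortest path from $b$ to $a$ is determined by its set of vertices, so its monomial does not cancel. By (I), the right-hand side is therefore nonzero. If $Q$ were reducible, then its two factors would involve disjoint sets of variables, and the left-hand side would vanish for $a$ and $b$ in different sets. So $Q$ is irreducible, and (A4) and (A1) give the following.
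\begin{lemma}
Under {\rm (I)}, for every strongly connected orientation $O$, the only log canonical centre of $(\CM^O,\{Q_O=0\})$ is the irreducible hypersurface $Q_O=0$.
\label{lem6}
\end{lemma}

\medskip
(b) A centre arising from the failure of (R).
\medskip

Assume (I), and suppose that (R) fails. Let $\KM$ be the algebraic closure of $\CM(u)$ in the field of Puiseux series, with $\val(u)=1$. We work over $\KM$. By Eq. \eqref{eq:lc} and (A1), the form $\theta_u$ has a simple pole along a divisor over $W$ whose centre has codimension at least two. Let $\nu$ be its valuation.

We now remove the dependence on the spanning tree. Give every arc a variable $\hat{z}_a$, with $\hat{z}_{a^{-1}}=\hat{z}_a^{-1}$, and put
\begin{align*}
\hat{P} = \det \big( I - u \, {\rm diag}(\hat{z}_a) A \big), \qquad \hat{W} = (\PM^1)^E, \qquad \hat{\theta} = \frac{1}{\hat{P}} \, \frac{d\hat{z}}{\hat{z}}.
\end{align*}
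Let $\hat{X}$ be the polar divisor of $\hat{\theta}$. The argument for Eq. \eqref{eq:lc} shows that $(\hat{W},\hat{X})$ is log canonical. The gauge torus $\mathcal{G}=(\KM^{\times})^V/\KM^{\times}$ acts by $\hat{z}_a \mapsto \tau_{t(a)} \hat{z}_a \tau_{o(a)}^{-1}$. This conjugates ${\rm diag}(\hat{z}_a)A$ by a diagonal matrix, so it preserves $\hat{P}$. The spanning tree gives an isomorphism $(\KM^{\times})^E \cong (\KM^{\times})^d \times \mathcal{G}$, under which $\hat{P}=P$ and $\hat{\theta}=\pm \theta_u \wedge d\tau/\tau$.

For $\psi \in \QM^V$, extend $\nu$ by
\begin{align*}
\hat{\nu} \Big( \sum_{\chi} f_{\chi}(z) \tau^{\chi} \Big) = \min_{\chi} \big( \nu(f_{\chi}) + \langle \chi,\psi \rangle \big),
\end{align*}
where $\chi$ runs over the characters of $\mathcal{G}$. This valuation is $\mathcal{G}$-invariant. It is monomial, with rational weights, with respect to a normal crossing divisor along which $\hat{\theta}$ has simple poles. Hence it is proportional to the valuation of a polar divisor of $\hat{\theta}$. Changing $\psi$ adds a gradient to the flow $a \mapsto \hat{\nu}(\hat{z}_a)$. By solving a Laplace equation on $\Gamma$, we choose $\psi$ so that this flow is divergence-free.

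Let $Z \subset \hat{W}$ be the centre of $\hat{\nu}$. It is a $\mathcal{G}$-invariant log canonical centre of $(\hat{W},\hat{X})$, and
\begin{align}
Z \text{ is not a divisor meeting } (\KM^{\times})^E.
\label{eq:notdiv}
\end{align}
Otherwise $Z$ would come from a divisor in $(\KM^{\times})^d$, and that divisor would be the centre of $\nu$.

\medskip
(c) A starting point.
\medskip

For $p \in Z(\KM)$, let $c(p) \in [-1,1]^E$ be obtained by truncating the numbers $-\val \hat{z}_e(p) \in \QM \cup \{ \pm \infty \}$ to $[-1,1]$. Let $\mathcal{S}$ be the set of all $c(p)$. By (A5), applied on each torus orbit of $\hat{W}$, it is the set of rational points of a finite union of rational polytopes. A point $c$ of the cube defines the partial orientation
\begin{align*}
J(c) = \{ e : c_e=1 \} \cup \{ e^{-1} : c_e=-1 \}.
\end{align*}

Let $E_0$ be the support of the flow $\hat{\nu}(\hat{z}_a)$. At a general point $p \in Z(\KM)$, the coordinate $\hat{z}_e$ equals $0$ or $\infty$ exactly for $e \in E_0$, according to the sign of the flow. Move $p$ by a gauge transformation whose entries are rational powers of $u$ and are constant on the components of $(V,E_0)$. In this way we make $\val \hat{z}_e(p)$ divergence-free on the contracted graph $\Gamma/E_0$. Put $c^0=c(p)$.

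Then $J(c^0)$ does not direct all edges of any cut the same way. Indeed, a cut that meets $E_0$ is crossed by the first flow in both directions. Any other cut is a cut of $\Gamma/E_0$, and the second flow has total zero across it. By (A6), $J(c^0)$ extends to a strongly connected orientation $O$. Let $c^1$ be the vertex of the cube with $J(c^1)=O$.

\medskip
(d) Moving to the vertex.
\medskip

Let $c \in \mathcal{S}$, $J=J(c)$, and $E'=\{ e : |c_e|<1 \}$. We use the coordinates
\begin{align*}
s_a = (u \hat{z}_a)^{-1} \quad (a \in J), \qquad \xi_e = u^{c_e} \hat{z}_e \quad (e \in E').
\end{align*}
A point $p$ satisfies $c(p)=c$ exactly when all $\val s_a \ge 0$ and all $\val \xi_e=0$. For $a \notin J$, the weight $u \hat{z}_a$ equals $u^2 s_{a^{-1}}$ or $u^{1 \mp c_e} \xi_e^{\pm 1}$. Hence
\begin{align}
\hat{P} \prod_{a \in J} s_a = Q_J(s) + (\text{terms with positive powers of } u).
\label{eq:chart}
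\end{align}

Take a finite extension of $\CM(u)$ over which $\hat{\nu}$ and these coordinates are defined. It is the function field of a smooth curve $\mathcal{C}$, with a point $0$ corresponding to $\val$. After shrinking $\mathcal{C}$, Eq. \eqref{eq:chart} defines a divisor $\mathcal{X}_c$ on $U=\CM^J \times (\CM^{\times})^{E'} \times \mathcal{C}$ that extends $\hat{X}$. Let $U_0$ be the fibre over $0$. By step (a) and (A2), the pair $(U,\mathcal{X}_c+U_0)$ is log canonical near $U_0$. Both $U_0$ and the closure of $Z$ are log canonical centres of this pair. Their intersection $Z_0$ is nonempty because $c \in \mathcal{S}$, and it has pure dimension $\dim Z$. By (A3) and (A2),
\begin{align}
Z_0 \text{ is a union of log canonical centres of } \big( \CM^J \times (\CM^{\times})^{E'}, \{Q_J=0\} \big).
\label{eq:Z0}
\end{align}

The connected group $(\CM^{\times})^{E'}$ preserves this pair, so it preserves each of its finitely many centres. Thus it preserves $Z_0$. Choose constants $\beta_a \in \CM$ such that $Z_0$ meets the torus with coordinates $(s_a-\beta_a, \xi_e)$. In this torus, the tropicalization of $Z_0$ contains $\{0\} \times \RM^{E'}$. By (A5), $Z$ has points with $\val(s_a-\beta_a)=0$ and with any prescribed small rational values of $\val \xi_e$. Consequently, $\mathcal{S}$ contains all rational points near $c$ of the open face of the cube through $c$.

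Apply this on the segment from $c^0$ to $c^1$. Except possibly for $c^1$, the segment lies in one open face. Its last point in the closure of $\mathcal{S}$ is rational and belongs to $\mathcal{S}$, because that closure is a finite union of rational polytopes. By the previous paragraph, this point must be $c^1$.

For $c=c^1$, Eq. \eqref{eq:Z0} and Lemma \ref{lem6} give $Z_0=\{Q_O=0\}$. This irreducible hypersurface has degree $|E| \ge 2$, so it is not a coordinate hyperplane. Hence $Z$ is a divisor meeting $(\KM^{\times})^E$, contrary to Eq. \eqref{eq:notdiv}. So (I) implies (R), and we reach the third main result.

\begin{theorem}[Dimension/Zeta Correspondence]
Let $\Gamma$ be a finite connected graph without bridges, with Betti number $d \ge 2$. Let $A$ be a complex coin matrix satisfying {\rm (I)}; it suffices that $A_{ab} \ne 0$ whenever $t(b)=o(a)$ and $a,b$ belong to different edges. Then the general Fermi variety has rational singularities, and
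\begin{align*}
\delta(A)=d.
\end{align*}
In particular, $\overline{\zeta}(A,u)$ determines $d$ and is neither Liouvillian nor holonomic.
\label{th3}
\end{theorem}

By Theorem \ref{th2} and Proposition \ref{prop1}, the operator $\Nil^{d-1}$ kills $\Mod(G)$ for every walk of dimension less than $d$. It also kills $\Mod(f)$ for every algebraic $f$. Taking logarithmic derivatives, we conclude:
\begin{cor}
In Theorem \ref{th3}, the function $\overline{\zeta}(A,u)$ is not a finite product of complex powers of algebraic functions and of zeta functions of walks of dimension less than $d$.
\label{cor3}
\end{cor}

\section{Example \label{sec07}}
We illustrate the results with standard models. Write $z_j=e^{i\theta_j}$.

\medskip
(a) QW case.
\medskip

The M-type Grover walk on $T^d_N$ has the coin $A=d^{-1} {\bf 1} {\bf 1}^T - I$, where ${\bf 1}$ is the all-ones vector. In \cite{KKS} its polynomial is found for $d=2,3$ only. With $x_a=uz^{h(a)}$, the determinant formula for a rank-one perturbation gives
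\begin{align*}
P = \prod_{a \in D} (1+x_a) \left( 1 - \frac{1}{d} \sum_{a \in D} \frac{x_a}{1+x_a} \right)
= \frac{1-u^2}{d} \sum_{j=1}^d \prod_{k \ne j} \left( 1 + 2u \cos \theta_k + u^2 \right)
\end{align*}
for every $d$. All entries of $A$ between different axes are nonzero. The same is true of the Fourier matrix and of the positive support of the Grover matrix. Passing to the F-type only exchanges the two rows of each axis. So these six walks have depth $d$ for every $d \ge 2$, and Corollaries \ref{cor1} and \ref{cor3} apply to them.

On a general graph, the Grover amplitude between distinct edges at a vertex $v$ is $2/\deg v$. Theorem \ref{th3} therefore covers the Grover walk on the hexagonal, diamond, and $K_4$ lattices. It also covers the non-backtracking coin, and hence the Ihara zeta function of the maximal abelian covering of any bridgeless graph with $d \ge 2$.

Some hypothesis on the coin is necessary. If $A$ is a direct sum of $d$ matrices of size two, one for each axis, then $\overline{\zeta}(A,u)$ is a product of the algebraic functions in Proposition \ref{prop1}.

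\medskip
(b) CRW case.
\medskip

Every CRW on $T^d_N$ with positive probabilities for all changes of axis satisfies (I). As a check, take the symmetric RW with $d=2$. Then $C_{2l}=16^{-l} \binom{2l}{l}^2$ and
\begin{align*}
1+G(u) = {}_2F_1 \left( \tfrac{1}{2}, \tfrac{1}{2}; 1; u^2 \right).
\end{align*}
Continuation around $u=1$ adds a second solution of the hypergeometric equation, which contains $\log u$ to the first power. So $\delta(A)=2$, as Theorem \ref{th3} predicts.

\bigskip
\noindent
{\bf Appendix A: Known Results}
\bigskip

\noindent
Here we state the cited results, over an algebraically closed field of characteristic zero. Let $X$ be a reduced divisor on a smooth variety $U$, and let $\theta$ be locally a top-degree form with divisor $-X$. The pair $(U,X)$ is {\em log canonical} if $\theta$ has at most a simple pole along every divisor over $U$. The centres on $U$ of the polar divisors are then the {\em log canonical centres}.

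\medskip
\noindent
(A1) \cite[Theorem 7.9 and Section 11]{Kollar}, \cite{Elkik}. The following are equivalent: $X$ has rational singularities; the direct image of the canonical sheaf of a resolution is the dualizing sheaf of $X$; no polar divisor of $\theta$ over $U$ has a centre of codimension at least two. In a proper flat family, this is an open condition on the fibres.

\medskip
\noindent
(A2) \cite{Kawakita}. Let $U_0 \not\subset X$ be a smooth irreducible divisor. Then $(U,X+U_0)$ is log canonical near $U_0$ if and only if $(U_0,X|_{U_0})$ is log canonical. In this case, a log canonical centre of the first pair that is properly contained in $U_0$ is one of the second pair. (For the last assertion, apply the theorem after adding to $X$ a small multiple of a general hypersurface through the centre.)

\medskip
\noindent
(A3) \cite[Theorem 9.1]{Fujino}. A log canonical pair has finitely many log canonical centres. The intersection of two of them is a union of log canonical centres.

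\medskip
\noindent
(A4) \cite[Theorem 1.1 and Section 3]{BMW}. A nonzero polynomial of degree at most one in each variable defines a log canonical pair. If it is irreducible, then its zero set has rational singularities. As noted in \cite{BMW}, the latter also follows from Brion \cite{Brion}.

\medskip
\noindent
(A5) \cite[Sections 3.2 and 3.3]{MS}. Let $Z$ be a closed subvariety of a torus over $\KM$. Then $\val(Z(\KM))$ is the set of rational points of a finite union of rational polyhedra, the tropicalization of $Z$. Near the origin, this union agrees with the tropicalization of the special fibre of the closure of $Z$ over the valuation ring.

\medskip
\noindent
(A6) \cite{BT}. Suppose that a partial orientation of a connected bridgeless multigraph does not direct all edges of any cut the same way. Then it extends to a strongly connected orientation.

\medskip
\noindent
(A7) \cite{Deligne70, SZ}. Consider a smooth projective family of complex $n$-dimensional varieties over a Zariski open subset of $\CM$, minus a possibly empty relative normal crossing divisor. The Gauss--Manin connections on $H^n$ and $H^n_c$ have regular singularities and quasi-unipotent local monodromy. At a puncture, $H^n$ has a limit mixed Hodge structure on which $\Nil$ has type $(-1,-1)$, and whose Hodge filtration has the same graded dimensions as on a fibre.

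Its Hodge types thus lie in $[0,n]^2$. So $\Nil^{n+1}=0$, and the image of $\Nil^n$ has type $(0,0)$. Hence the rank of $\Nil^n$ is at most $\dim {\rm gr}_F^0 H^n$, which is the geometric genus of the compact fibre. By duality the same bounds hold on $H_n$.

\medskip
\noindent
(A8) \cite[Section 1]{Deligne87}. For a smooth projective family as in (A7), the monodromy representation on $H^n(\,\cdot\,,\CM)$ is semisimple. Its isotypic decomposition is compatible with the Hodge decomposition of each fibre. In particular, if $H^{n,0}$ is a line, then it lies in one isotypic component.

\medskip
\noindent
(A9) \cite[Chapters 1 and 5]{vdPS}, \cite{Singer}. If a solution $f$ of a Fuchsian equation is Liouvillian, then the Zariski closure of the monodromy group on $\Mod(f)$ has a solvable identity component. If both $f$ and $\exp \int f$ are holonomic, then $f$ is algebraic.

\end{document}
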